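\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[left=3.2cm,right=3.2cm,top=2.3cm,bottom=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{headerMorita}{Theorem \ref{thm:Morita}}
\newtheorem*{headerRational}{Theorem \ref{thm:rational}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UV}{\mathscr{U}}
\newcommand{\PhiL}{\Phi^{\mathsf{L}}}
\newcommand{\NL}{\mathsf{N}_{\mathsf{L}}}
\newcommand{\NR}{\mathsf{N}_{\mathsf{R}}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\Aa}{\mathsf{A}}
\newcommand{\Za}{\mathsf{Z}}
\newcommand{\cd}[1]{{}^{\theta}{#1}^{\vee}}
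\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{A short proof of the Morita equivalence for Zhu's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69 (primary), 16D90 (secondary)}
\keywords{vertex algebras, Zhu algebra, mode transition algebras, Morita equivalence, rationality}

\begin{abstract}
Damiolini, Gibney and Krashen proved that a strongly unital mode transition algebra $\Ac_d$ is Morita equivalent to an ideal $\Za_d$ of Zhu's algebra, provided that this ideal is unital. We prove their theorem, for every Peirce algebra, from a single associativity identity. The argument forms no tensor products and does not need the identity of $\Ac_d$ to be strong. We also give a direct proof of their rationality criterion, without higher level Zhu algebras.
\end{abstract}

\maketitle

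\section*{Introduction}

Zhu's algebra $\Aa$ of a vertex operator algebra (VOA) $V$ acts on the degree zero part of every admissible $V$-module, and it classifies the simple ones \cite{Zhu}. Its analogue in degree $d$ is the mode transition algebra $\Ac_d$ of \cite{DGK23}. The two are linked by a space $\Ac_{d,0}$ of operators going from degree $0$ to degree $d$, and a space $\Ac_{0,-d}$ of operators going back. Products taken in one order span $\Ac_d$, and products taken in the other span an ideal $\Za_d$ of $\Aa$.

The main result of Damiolini, Gibney and Krashen \cite[Theorem 3.2.1]{DGK24} is that $\Ac_d$ and $\Za_d$ have equivalent module categories when $\Za_d$ is unital and $\Ac_d$ is \emph{strongly} unital, meaning that it has an identity which also fixes $\Ac_{d,0}$ and $\Ac_{0,-d}$. They establish this for all Peirce algebras (Definition \ref{def:Peirce}). We prove it in the same generality, under a weaker hypothesis:

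\begin{headerMorita}
If $\Ac_d$ and $\Za_d$ are unital, then $\Hom_{\Ac_d}(\Ac_{d,0},-)$ and $\Hom_{\Za_d}(\Ac_{0,-d},-)$ are mutually inverse equivalences between $\Ac_d$-modules and $\Za_d$-modules.
\end{headerMorita}

The proof consists of writing down the natural map from a module to its image under the composite functor, together with its inverse. The hypotheses are symmetric, so only one composite has to be treated.

The original proof goes through the zig-zag algebra $\Ac_{0,-d}\otimes_{\Ac_d}\Ac_{d,0}$. It constructs an associative product on this space, compares that product with the action of $\Aa$, splits $\Aa$ by a central idempotent, and identifies the zig-zag algebra with $\Za_d$ \cite[3.1.3, 3.1.4, 3.1.7, 3.1.9]{DGK24}. It then composes two tensor functors. None of these steps is needed here.

The shortest earlier route that we know is through classical Morita theory (\cite{Morita}; see \cite[Chapter II, \S3]{Bass} or \cite[\S3.12]{Jacobson}). There one checks that $\Ac_{d,0}$ and $\Ac_{0,-d}$ are unital bimodules forming a Morita context, proves that the two surjective pairings are injective on the tensor products, and concludes with the associativity and unit isomorphisms for $\otimes$. Our identity \eqref{eq:key} is the regrouping that underlies the classical injectivity argument. Applied to $\Hom$ functors it gives the equivalence at once, with no intermediate statement about bimodules. The bimodules need not even be unital, which is why strong identities can be dispensed with. The use of the two $\Hom$ functors of a Morita context goes back to Kato and M\"uller \cite{Kato, Muller}, who studied quotient categories. Treating the two bimodules as the basic data is the viewpoint of Nobusawa's $\Gamma$-rings (see \cite{KNS}). The ingredients are thus classical, and what we offer is the economy of the argument.

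The principal application in \cite{DGK24} is the following criterion \cite[Theorem 4.0.10]{DGK24}, for which we also give a short proof. Here $\PhiL$ is the generalized Verma module functor, $W'$ is the contragredient of $W$, and $\cd{M}$ is the dual of an $\Aa$-module $M$ (see Section \ref{sec:MTA}).

\begin{headerRational}
If $\Aa$ is semisimple, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\PhiL(M)$ is simple and ordinary for each simple $\Aa$-module $M$.
\item The canonical map $\PhiL(\cd{M})\to\PhiL(M)'$ is bijective for each simple $\Aa$-module $M$.
\item Every $\Ac_d$ is strongly unital.
\item $V$ is rational.
\end{enumerate}
\end{headerRational}

In \cite{DGK24}, the passage from (c) to (d) combines the Morita equivalence with the decomposition of the higher level Zhu algebras \cite[Theorem 6.0.1]{DGK23} and a theorem of Dong, Li and Mason \cite[Theorem 4.11]{DLMb}. We replace all three by an induction on the degree. The closest later work is that of Gao and Liu \cite{GL}. As part of a general theory of seminormed rings, they show that (c) forces all admissible modules to be induced, and our induction is an elementary form of this phenomenon. Griffin \cite{Griffin} has extended the criterion to M\"obius vertex algebras over other fields. In the remaining implications, the construction of strong identities is a dual basis version of \cite[Remark 3.4.6]{DGK23}, and the countability arguments follow \cite[Theorem 8.1]{DLMa} and \cite[Remark 4.0.5]{DGK24}.

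\subsection*{Plan of the paper}
Section \ref{sec:MTA} recalls mode transition algebras. Theorem \ref{thm:Morita} is proved in Section \ref{sec:Morita}, using nothing about VOAs and no outside results. Theorem \ref{thm:rational} is proved in Section \ref{sec:rational}, independently of Section \ref{sec:Morita}.

\section{Mode transition algebras}\label{sec:MTA}

This section fixes notation, and we refer to \cite[\S\S2--3]{DGK23} for the constructions. Algebras are associative but need not be unital, and $V$ is a VOA of CFT type over $\CC$.

\subsection{Definitions}
Let $\UV=\bigoplus_{n\in\ZZ}\UV_n$ be the universal enveloping algebra of $V$. An admissible $V$-module $W=\bigoplus_{n\in\NN}W_n$ is a graded $\UV$-module. We allow $W_0=0$, and submodules are taken to be graded. We call $V$ \emph{rational} if every admissible module is a sum, equivalently a direct sum, of simple submodules. For $w\in W$, the space $\UV w$ is spanned by finite products of modes applied to $w$, so its dimension is countable.

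Let $\NL$ and $\NR$ be the closures of $\UV\,\UV_{\le-1}$ and $\UV_{\ge1}\UV$, and put
\[
\Ac_{d,0}=(\UV/\NL)_d,\qquad \Ac_{0,-d}=(\UV/\NR)_{-d}.
\]
For $d=0$, both spaces are Zhu's algebra $\Aa$. Multiplication in $\UV$ makes the first a right $\Aa$-module and the second a left $\Aa$-module, and it induces a pairing $\Ac_{0,-d}\times\Ac_{d,0}\to\Aa$, written $(q,p)\mapsto qp$. The \emph{mode transition algebra} is
\[
\Ac=\bigoplus_{i,j\in\NN}\Ac_{i,-j},\qquad
\Ac_{i,-j}=\Ac_{i,0}\otimes_\Aa\Ac_{0,-j},\qquad
(p\otimes q)(p'\otimes q')=p(qp')\otimes q',
\]
where $qp'=0$ unless the degrees of $q$ and $p'$ cancel. We set $\Ac_d=\Ac_{d,-d}$.

An admissible module $W$ has no negative degrees, so $p\in\Ac_{i,0}$ and $q\in\Ac_{0,-j}$ define maps $W_0\to W_i$ and $W_j\to W_0$. Composing them gives an action of $\Ac$ on $W$.

\begin{defn}\label{def:strong}
An element $1_d\in\Ac_d$ is a \emph{strong identity} if $1_d\,p=p$ and $q\,1_d=q$ for all $p\in\Ac_{d,0}$ and $q\in\Ac_{0,-d}$. When one exists, $\Ac_d$ is called \emph{strongly unital}.
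\end{defn}

Since the products $pq$ span $\Ac_d$, a strong identity is in particular an identity of $\Ac_d$.

\subsection{Induced modules and contragredients}
The \emph{generalized Verma module} of a left $\Aa$-module $M$ is
\[
\PhiL(M)=\bigoplus_{d\in\NN}\Ac_{d,0}\otimes_\Aa M.
\]
It is generated by its degree zero part $M$, and every $\Aa$-linear map $M\to W_0$ extends uniquely to a map of $V$-modules $\PhiL(M)\to W$.

The algebra $\UV$ has an anti-involution $\theta$ that reverses degrees and exchanges $\NL$ with $\NR$ \cite[\S3.4.1]{DGK23}. It therefore exchanges $\Ac_{d,0}$ with $\Ac_{0,-d}$, and $\theta(qp)=\theta(p)\theta(q)$. The rule $(u\xi)(w)=\xi(\theta(u)w)$ makes $W'=\bigoplus_n W_n^\vee$ an admissible module, the \emph{contragredient} of $W$. The same rule makes the linear dual $M^\vee$ a left $\Aa$-module, denoted $\cd{M}$. This is the degree zero part of $\PhiL(M)'$, so its identity map extends to a canonical map
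\[
\psi_M^\vee\colon\PhiL(\cd{M})\longrightarrow\PhiL(M)'.
\]

\section{The Morita equivalence}\label{sec:Morita}

We now prove the main theorem, and then compare it with the version in \cite{DGK24}.

\subsection{Peirce algebras}
The following notion, from \cite[Definition 3.1.1]{DGK24}, includes all mode transition algebras.

\begin{defn}\label{def:Peirce}
An algebra $\Ac=\bigoplus_{i,j\in\NN}\Ac_{i,-j}$ over a commutative ring is a \emph{Peirce algebra} if
\begin{enumerate}
\item its components multiply like matrix entries: $\Ac_{i,-j}\Ac_{k,-\ell}\subseteq\delta_{j,k}\Ac_{i,-\ell}$;
\item $\Aa=\Ac_{0,0}$ has an identity, which fixes each $\Ac_{i,0}$ from the right and each $\Ac_{0,-j}$ from the left;
\item multiplication $\Ac_{d,0}\otimes_\Aa\Ac_{0,-d}\to\Ac_d=\Ac_{d,-d}$ is bijective for every $d$.
\end{enumerate}
The ideal $\Za_d\subseteq\Aa$ consists of the finite sums of products $qp$, with $q\in\Ac_{0,-d}$ and $p\in\Ac_{d,0}$. Strong identities are defined as in Definition \ref{def:strong}.
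\end{defn}

Fix $d$, and abbreviate $P=\Ac_{d,0}$, $Q=\Ac_{0,-d}$, $B=\Ac_d$ and $Z=\Za_d$. Writing $XY$ for the set of finite sums of products, we have
\begin{equation}\label{eq:data}
B=PQ,\qquad Z=QP,\qquad PQP\subseteq P,\qquad QPQ\subseteq Q.
\end{equation}
The proof uses only \eqref{eq:data} and associativity. Note that \eqref{eq:data} is unchanged when $(P,B)$ and $(Q,Z)$ are interchanged.

\subsection{The equivalence}
The category of modules over a unital ring means the category of unital left modules. We write $\Hom_B(P,N)$ for the additive maps that commute with the left action of $B$, whether or not $B$ acts unitally on $P$.

\begin{thm}\label{thm:Morita}
Let $\Ac$ be a Peirce algebra such that $\Ac_d$ and $\Za_d$ are unital. Then
\[
F=\Hom_{\Ac_d}(\Ac_{d,0},-)\qquad\text{and}\qquad G=\Hom_{\Za_d}(\Ac_{0,-d},-)
\]
are mutually inverse equivalences between $\Ac_d$-modules and $\Za_d$-modules. In particular, this holds if $\Ac_d$ is strongly unital and $\Za_d$ is unital.
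\end{thm}

\begin{proof}
Let $e=\sum_i q_ip_i$ be the identity of $Z$, with $q_i\in Q$ and $p_i\in P$, and let $f$ be the identity of $B$.

For a $B$-module $N$, the ring $Z$ acts on $F(N)$ by $(z\chi)(p)=\chi(pz)$. This action is unital: since $fp\in PQP=PZ$, we have $fpe=fp$, and so $\chi(pe)=\chi(fpe)=\chi(fp)=\chi(p)$. Thus $F$ is a functor from $B$-modules to $Z$-modules. By symmetry, $G$ is a functor in the opposite direction.

Let $M$ be a $Z$-module. For $\phi\in FG(M)=\Hom_B(P,\Hom_Z(Q,M))$, write $\phi(q,p)$ in place of $\phi(p)(q)$. Linearity over $Z$ and over $B$ then read $z\phi(q,p)=\phi(zq,p)$ and $\phi(qb,p)=\phi(q,bp)$. Define
\[
\eta\colon M\to FG(M),\quad \eta(m)(q,p)=(qp)m,
\qquad
\tau\colon FG(M)\to M,\quad \tau(\phi)=\sum_i\phi(q_i,p_i).
\]
By associativity, $\eta$ is well defined and $Z$-linear, and it is natural in $M$. We have $\tau\eta(m)=em=m$. Conversely, for all $q\in Q$ and $p\in P$,
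\begin{equation}\label{eq:key}
(qp)\,\tau(\phi)=\sum_i\phi(qpq_i,\,p_i)=\sum_i\phi(q,\,pq_ip_i)=\phi(q,pe)=\phi(q,p),
\end{equation}
where the last equality is the unitality checked above. Hence $\eta\tau(\phi)=\phi$, and $FG\cong\mathrm{id}$. By symmetry, $GF\cong\mathrm{id}$.
\end{proof}

\begin{remark}
When $\Ac_d$ is strongly unital, this is the equivalence of \cite{DGK24}. Indeed, in that case $P=BP=PZ$ and $Q=QB=ZQ$ are unital bimodules, so $P\otimes_Z-$ is left adjoint to $F$ and $Q\otimes_B-$ is left adjoint to $G$. An inverse equivalence is also a left adjoint, whence $G\cong P\otimes_Z-$ and $F\cong Q\otimes_B-$.
\end{remark}

\begin{ex}
For Peirce algebras, the hypothesis of Theorem \ref{thm:Morita} is strictly weaker than that of \cite{DGK24}. Let $E_{ij}$, for $i,j\in\{0,1\}$, be the matrix units of $\Mat_2(\CC)$, and grade
\[
\Ac=\Mat_2(\CC)\times(\CC E_{00}\oplus\CC E_{10})
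\]
by matrix position. This is a Peirce algebra with $\Aa\cong\CC\times\CC$. Both $\Ac_1=\CC E_{11}\times0$ and $\Za_1=\CC E_{00}\times0$ are unital. However, $\Ac_1$ annihilates $(0,E_{10})\in\Ac_{1,0}$, so it is not strongly unital.
\end{ex}

\section{Null vectors and rationality}\label{sec:rational}

In this section $\Ac$ is again the mode transition algebra of $V$. We prove Theorem \ref{thm:rational} by examining the vectors that cannot be brought down to degree zero.

\subsection{Null vectors}
Let $W$ be an admissible $V$-module.

\begin{defn}
A vector $w\in W_d$ is \emph{null} if $\Ac_{0,-d}\,w=0$, or equivalently, if the submodule $\UV w$ vanishes in degree zero.
\end{defn}

\begin{lem}\label{lem:basic}
Suppose that $\Aa$ is semisimple, and let $M$ be a simple $\Aa$-module.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Aa$ is a finite product of matrix algebras over $\CC$. In particular, $M$ is finite-dimensional.
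\item $\PhiL(M)$ is ordinary if and only if its graded components are finite-dimensional.
\item $\PhiL(M)$ is simple if and only if it has no nonzero null vector.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As a quotient of $V$, the algebra $\Aa$ has countable dimension. A complex division algebra other than $\CC$ contains a rational function field $\CC(x)$, in which the uncountably many elements $(x-\lambda)^{-1}$ are linearly independent. Now apply the Wedderburn--Artin theorem.

(ii) The class of the conformal vector is central in $\Aa$, so it acts on $M$ by a scalar $h$. Hence $L_0$ acts on $\PhiL(M)_d$ by $h+d$.

(iii) Since $M$ is simple and generates $\PhiL(M)$, a submodule is proper exactly when it vanishes in degree zero.
\end{proof}

\subsection{The rationality criterion}
The four conditions can now be linked in a single cycle.

\begin{thm}\label{thm:rational}
Let $V$ be a VOA whose Zhu algebra $\Aa$ is semisimple. The following are equivalent.
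\begin{enumerate}[label=\textup{(\alph*)}]
\item $\PhiL(M)$ is simple and ordinary for each simple $\Aa$-module $M$.
\item $\psi_M^\vee\colon\PhiL(\cd{M})\to\PhiL(M)'$ is bijective for each simple $\Aa$-module $M$.
\item Every $\Ac_d$ is strongly unital.
\item $V$ is rational.
\end{enumerate}
\end{thm}

\begin{proof}
We use Lemma \ref{lem:basic} throughout.

\smallskip
(a)$\Rightarrow$(c). Put $P=\Ac_{d,0}=\PhiL(\Aa)_d$ and $Q=\Ac_{0,-d}$. Since $\Aa$ is a finite direct sum of simple modules, (a) shows that $P$ is finite-dimensional and contains no nonzero null vector. Applying $\theta$, we find that $\dim Q=\dim P$, and that $qP=0$ implies $q=0$. So the pairing embeds $Q$ in $\Hom_\Aa(P,\Aa)$. The latter space also has dimension $\dim P$, because each simple right $\Aa$-module $S$ occurs in $\Aa$ with multiplicity $\dim S$. Hence $Q\cong\Hom_\Aa(P,\Aa)$.

Being finitely generated and projective over $\Aa$, the module $P$ has a finite dual basis. That is, there are $p_i\in P$ and $q_i\in Q$ with $p=\sum_ip_i(q_ip)$ for all $p\in P$. Thus $1_d=\sum_ip_iq_i$ fixes $P$. For $q\in Q$ we then have $(q-q1_d)P=0$, so $q1_d=q$.

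\smallskip
(c)$\Rightarrow$(d). The strong identity $1_d$ fixes every vector of $\PhiL(M)_d=\Ac_{d,0}\otimes_\Aa M$, and it kills null vectors. So $\PhiL(M)$ is simple whenever $M$ is. Write $\soc W$ for the sum of the simple submodules of an admissible module $W$. Since $W_0$ is a semisimple $\Aa$-module and $\UV W_0$ is a quotient of $\PhiL(W_0)$, we have $\UV W_0\subseteq\soc W$.

We show that $W_d\subseteq\soc W$ by induction on $d$, for all $W$ at once. The case $d=0$ has just been proved. For $d>0$ and $w\in W_d$, write
\[
w=1_dw+v.
\]
The first term lies in $\UV W_0\subseteq\soc W$. The second is null, since $qv=(q-q1_d)w=0$ for all $q\in\Ac_{0,-d}$. We may therefore lower the grading of $\UV v$ by one, which gives an admissible module in which $v$ has degree $d-1$. By induction, $v\in\soc(\UV v)\subseteq\soc W$.

\smallskip
(d)$\Rightarrow$(b). The map $\psi_M^\vee$ is bijective in degree zero, and by (d) its kernel and image have complements. A complement of the kernel contains the degree zero part, which generates $\PhiL(\cd{M})$, so the kernel is zero. A complement $C$ of the image has $C_0=0$. Its annihilator in $\PhiL(M)$ is then a submodule containing $M$, so $C=0$.

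\smallskip
(b)$\Rightarrow$(a). By (b), the module $\PhiL(M)'$ is generated by its finite-dimensional degree zero part, so it has countable dimension. The dual of an infinite-dimensional space has uncountable dimension, so each $\PhiL(M)_d$ is finite-dimensional. If $w\in\PhiL(M)$ is null, the annihilator of $\UV w$ is a submodule of $\PhiL(M)'$ containing the degree zero part. It is therefore all of $\PhiL(M)'$, and $w=0$.
\end{proof}

\begin{remark}
Zhu's definition of rationality \cite{Zhu} also requires that there be finitely many simple admissible modules, all ordinary. Theorem \ref{thm:rational} holds with that definition too. After a shift of grading, every simple admissible module is a quotient of $\PhiL(M)$ for one of the finitely many simple $\Aa$-modules $M$, so the extra requirements follow from (a).
\end{remark}

\end{document}
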